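\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bk}{\Bbbk}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Fibres of $A\mathcal{V}$-modules and differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth affine variety with ring of functions $A$ and Lie algebra of vector fields $\cV$. Bouaziz and Rocha proved that the action of $\cV$ on a finite $A\cV$-module of rank $r$ is a differential operator of order at most $r^2$. We give a short elementary proof. It works in one fibre of the module at a time, where a bracket identity shows that the order is finite and a count of linearly independent matrices bounds it.
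\end{abstract}

\maketitle

\section*{Introduction}

The Lie algebra $\cV$ of vector fields on a smooth affine variety $X$ is simple \cite{Jor86}, but it may have no nonzero semisimple or nilpotent elements \cite{BF18}, so its representations cannot in general be studied through weights. Those that arise in geometry, such as tensor fields, jets and flat connections, are also modules over $A=\bk[X]$, and the two actions are related by the Leibniz rule. Billig, Futorny and Nilsson \cite{BFN19} studied such objects under the name of \emph{$A\cV$-modules}.

Nothing in the definition says that the action of a vector field near a point depends only on finitely many of its derivatives there. This is nevertheless true when the module $M$ is finitely generated over $A$. The case of affine space follows from \cite{BIN20}. In general, Bouaziz and Rocha \cite{BR22} proved that the representation $\cV\to\End_\bk(M)$ is a differential operator of order at most $\rank(M)^2$. Their proof develops a commutator calculus in the smash product $A\# U(\cV)$, uses it to find annihilators of $M$, extends the action to localizations by an infinite series, and then bounds the order over the function field.

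Bouaziz \cite{Bou22} obtained the bound $\rank(M)+1$ for holomorphic bundles. He assumes that the action is local and continuous, and applies Ishimura's theorem to write it as a differential operator of possibly infinite order. The improvement of the bound of \cite{BR22} was published in \cite{Bou25}; our comparison of methods refers to the preprint \cite{Bou22}. Earlier, Janssens \cite{Jan09} had proved an analogous theorem for smooth principal bundles, using the Shanks--Pursell description of maximal ideals, Peetre's theorem, and the ideal structure of formal vector fields in one variable, following \cite{ET79}.

The purpose of this note is to give a short proof of the theorem of Bouaziz and Rocha, see Theorem \ref{theorem:main} and, for sheaves, Corollary \ref{corollary:sheaves}. If $\fm$ is the ideal of a point, the Lie algebra $\fm\cV$ acts on the fibre $M/\fm M$. We show directly that every $r$-dimensional representation of $\fm\cV$ vanishes on $\fm^{r^2+1}\cV$, with no continuity hypothesis, and the theorem follows at once. The proof uses only linear algebra and basic commutative algebra. In particular, it needs no smash product, no localization of the action, and no theorem of Peetre type.

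Several ingredients are borrowed. The action on a fibre is used in \cite{Jan09,Bou22}. Finding an $A$-submodule inside a Lie ideal by bracket identities is the method of \cite{Gra78,Jor86,BF18}; the identity behind Lemma \ref{lemma:identities}(3) is also used in \cite[Section 2]{BR22}, and a related idea appears in the appendix of \cite{Bou26}. Polarization and the reduction to one variable occur in \cite[Section 4]{BR22}, and the latter also in \cite{Jan09}. The simplification comes from the two arguments of Section \ref{section:annihilators}, which apply these ideas to the kernel of the action on a single fibre.

In Section \ref{section:preliminaries} we fix notation and prove two standard lemmas. Section \ref{section:liealgebra} lists the brackets that we need. In Section \ref{section:annihilators} we study finite-dimensional representations of $\fm\cV$. In Section \ref{section:global} we deduce the theorem, and we close by showing that a few more lines recover the bound $\rank(M)+1$.

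\section{Preliminaries}\label{section:preliminaries}

We work over an algebraically closed field $\bk$ of characteristic $0$. Let $X$ be an irreducible smooth affine variety, $A=\bk[X]$ and $\cV=\Der(A)$. If $X$ is a point then $\cV=0$ and there is nothing to prove, so we assume $\dim X>0$. Thus $A$ is a Noetherian domain of infinite dimension over $\bk$.

Smoothness enters through two standard facts about a point $x\in X$ with maximal ideal $\fm$. The ring $\bigoplus_n\fm^n/\fm^{n+1}$ is the ring of polynomial functions on $T_xX=(\fm/\fm^2)^*$, and every vector of $T_xX$ is the value at $x$ of an element of $\cV$.

An \emph{$A\cV$-module} is an $A$-module $M$ together with a Lie algebra homomorphism $\rho\colon\cV\to\gl_\bk(M)$, written $\rho(\eta)m=\eta m$, such that
\[
\eta(fm)=\eta(f)m+f(\eta m)\qquad(\eta\in\cV,\ f\in A,\ m\in M).
\]
It is \emph{finite} if it is finitely generated over $A$. Its \emph{rank} is the dimension of $\Frac(A)\otimes_AM$ over $\Frac(A)$.

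\begin{definition}[{cf.\ \cite[Proposition 16.8.8]{Gro67}}]
For a $\bk$-linear map $D\colon P\to Q$ between $A$-modules and $f\in A$, put $(\delta_fD)(p)=D(fp)-fD(p)$. We call $D$ a \emph{differential operator of order at most $N$} if $\delta_{f_0}\cdots\delta_{f_N}D=0$ for all $f_0,\dots,f_N\in A$.
\end{definition}

We regard $\End_\bk(M)$ as an $A$-module by left multiplication. The map $\rho$ takes values in the Atiyah algebra $\At(M)$, the $A$-submodule of operators that satisfy the Leibniz rule for some vector field. The order of $\rho$ is the same for either target.

\begin{lemma}\label{lemma:stable}
Let $I$ be a nonzero ideal of $A$ such that $\eta(I)\subset I$ for all $\eta\in\cV$. Then $I=A$.
\end{lemma}

\begin{proof}
Suppose that $I$ lies in the maximal ideal $\fm$ of a point $x$. By Krull's intersection theorem there is a largest $n\geq1$ with $I\subset\fm^n$. The class in $\fm^n/\fm^{n+1}$ of an element $a\in I\setminus\fm^{n+1}$ is a nonconstant polynomial on $T_xX$, so its derivative along some tangent vector is nonzero. If $\eta\in\cV$ takes this value at $x$, then $\eta(a)\in I\setminus\fm^n$, a contradiction.
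\end{proof}

\begin{lemma}\label{lemma:torsion}
A finite $A\cV$-module is torsion-free over $A$.
\end{lemma}

\begin{proof}
The torsion submodule $T$ is finitely generated, so its annihilator $I\subset A$ is nonzero. Let $a\in I$, $m\in T$ and $\eta\in\cV$. Then $a(\eta m)=-\eta(a)m\in T$. Taking $a\neq0$ shows that $\eta m\in T$. For every $a\in I$ we therefore have $\eta(a)m=-a(\eta m)=0$. Thus $\eta(I)\subset I$, and Lemma \ref{lemma:stable} gives $I=A$, that is, $T=0$.
\end{proof}

\section{The Lie algebra $\fm\cV$}\label{section:liealgebra}

In this section and the next, $\fm$ is the maximal ideal of a fixed point $x\in X$.

\begin{lemma}\label{lemma:identities}
Let $f,g\in A$, $\eta,\mu\in\cV$ and $i,j\geq1$. Then:
\begin{enumerate}
\item $[\fm^i\cV,\fm^j\cV]\subset\fm^{i+j-1}\cV$; in particular, $\fm\cV$ is a Lie subalgebra of $\cV$;
\item $[f^i\eta,f^j\eta]=(j-i)\,\eta(f)f^{i+j-1}\eta$;
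\item $2\eta(g)^2\mu=[\eta,g\nu]-[g\eta,\nu]$, where $\nu=2\eta(g)\mu-\mu(g)\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) follow from the formula $[a\eta,b\mu]=ab[\eta,\mu]+a\eta(b)\mu-b\mu(a)\eta$ for $a,b\in A$. The same formula gives $[\eta,g\nu]-[g\eta,\nu]=\eta(g)\nu+\nu(g)\eta$. Since $\nu(g)=\eta(g)\mu(g)$, this equals $2\eta(g)^2\mu$.
\end{proof}

\section{Annihilators of finite-dimensional $\fm\cV$-modules}\label{section:annihilators}

Let $\pi\colon\fm\cV\to\gl(W)$ be a representation on a vector space $W$ of finite dimension $r$.

\begin{proposition}\label{proposition:finite}
There is $n\geq1$ such that $\pi(\fm^n\cV)=0$.
\end{proposition}

\begin{proof}
The kernel $K$ of $\pi$ is a Lie ideal of $\fm\cV$. We must show that $1$ belongs to the ideal
\[
I=\{a\in A\mid a\,\fm^n\cV\subset K\text{ for some }n\geq1\}
\]
of $A$. By Lemma \ref{lemma:stable}, it is enough to show that $I$ is stable under $\cV$ and nonzero.

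Let $a\,\fm^n\cV\subset K$ and $\xi\in\cV$. For $f\in\fm$ and $\mu\in\fm^n\cV$ we have $[f\xi,\mu]\in\fm^n\cV$, so
\[
\xi(a)f\mu=[f\xi,a\mu]-a[f\xi,\mu]\in K.
\]
Hence $\xi(a)\,\fm^{n+1}\cV\subset K$, and $I$ is stable.

Now choose $\xi\in\fm\cV$ and $g\in A$ with $\xi(g)\neq0$. As $A$ is infinite-dimensional, the linear map $a\mapsto(\pi(a\xi),\pi(ga\xi))$ vanishes at some $a\neq0$. Put $\eta=a\xi$, so that $\eta,g\eta\in K$ and $\eta(g)\neq0$. If $\mu\in\fm\cV$, then the field $\nu$ of Lemma \ref{lemma:identities}(3) lies in $\fm\cV$, and that identity gives $\eta(g)^2\mu\in K$. Thus $0\neq\eta(g)^2\in I$.
\end{proof}

\begin{proposition}\label{proposition:bound}
We have $\pi(\fm^{r^2+1}\cV)=0$.
\end{proposition}

\begin{proof}
We may assume $\pi\neq0$. By Proposition \ref{proposition:finite} there is a largest $s\geq1$ with $\pi(\fm^s\cV)\neq0$, and we must show that $s\leq r^2$.

By polarization, $\fm^s$ is spanned over $\bk$ by the powers $f^s$ with $f\in\fm$. Choose $f\in\fm$ such that the linear map $\eta\mapsto\pi(f^s\eta)$ on $\cV$ is nonzero. Then $f\notin\fm^2$, since otherwise $f^s\in\fm^{s+1}$. So the linear map $\eta\mapsto\eta(f)(x)$ is nonzero as well. A vector space is not a union of two proper subspaces, hence after rescaling we find $\eta\in\cV$ with
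\[
\pi(f^s\eta)\neq0\qquad\text{and}\qquad\eta(f)\in1+\fm .
\]
Put $E_i=\pi(f^i\eta)$ for $1\leq i\leq s$. Since $\pi(\fm^{s+1}\cV)=0$, Lemma \ref{lemma:identities}(2) gives
\[
[E_i,E_j]=\begin{cases}(j-i)E_s&\text{if }i+j=s+1,\\[2pt] 0&\text{if }i+j>s+1.\end{cases}
\]
It follows that the identity of $W$ and the $E_j$ with $2j\neq s+1$ are linearly independent. Indeed, a nontrivial relation among them must involve some $E_j$. If $j$ is the least index that occurs, then taking the commutator of the relation with $E_{s+1-j}$ yields $(2j-s-1)E_s=0$, which is false. We have found at least $s$ linearly independent elements of $\End(W)$, so $s\leq r^2$.
\end{proof}

\section{Global theory}\label{section:global}

We now let the point vary.

\begin{theorem}[Bouaziz--Rocha]\label{theorem:main}
For every finite $A\cV$-module $M$, the representation $\rho\colon\cV\to\At(M)$ is a differential operator of order at most $\rank(M)^2$.
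\end{theorem}

\begin{proof}
Put $r=\rank(M)$ and $N=r^2$. Given $f_0,\dots,f_N\in A$, $\eta\in\cV$ and $m\in M$, we must show that
\[
v=(\delta_{f_0}\cdots\delta_{f_N}\rho)(\eta)\,m
\]
is zero. Choose a nonzero $h\in A$ such that $M_h$ is free of rank $r$ over $A_h$. Let $x$ be a point with $h(x)\neq0$, and let $\fm$ be its ideal. By the Leibniz rule $\fm\cV$ preserves $\fm M$, so it acts on the $r$-dimensional space $M/\fm M$. Proposition \ref{proposition:bound} gives
\[
(\fm^{N+1}\cV)\,M\subset\fm M .
\]
Since $\delta_{f+c}=\delta_f$ for $c\in\bk$, we may replace each $f_i$ by $g_i=f_i-f_i(x)\in\fm$ without changing $v$. In the resulting expansion of $v$, one term is $\rho(g_0\cdots g_N\eta)m$, and every other term has a left factor $g_i$. All these terms lie in $\fm M$, so $v\in\fm M$.

The coordinates of $v$ in a basis of $M_h$ therefore vanish at every point where $h\neq0$. Hence $v=0$ in $M_h$, and $v=0$ in $M$ by Lemma \ref{lemma:torsion}.
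\end{proof}

Let $Y$ be an irreducible smooth variety, not necessarily affine, with tangent sheaf $\Theta$. Following \cite{BR22}, a coherent sheaf $\cF$ on $Y$ is \emph{infinitesimally equivariant} if it is equipped with a $\bk$-linear action of the sheaf of Lie algebras $\Theta$ that satisfies the Leibniz rule. The corresponding map $L\colon\Theta\to\At(\cF)$ is its \emph{Lie map}.

\begin{corollary}\label{corollary:sheaves}
The Lie map of an infinitesimally equivariant coherent sheaf $\cF$ is a differential operator of order at most $\rank(\cF)^2$.
\end{corollary}

\begin{proof}
The assertion is local. On each nonempty affine open set, the sections of $\cF$ form a finite $A\cV$-module of rank $\rank(\cF)$, and Theorem \ref{theorem:main} applies.
\end{proof}

\subsection{The linear bound}

This completes the proof of the theorem of \cite{BR22}. As a complement, we recover the sharper bound of \cite{Bou22,Bou25}. The idea of replacing the dimension count by Lie's theorem is taken from \cite{Bou22}.

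\begin{proposition}
In Theorem \ref{theorem:main} and Corollary \ref{corollary:sheaves}, the order is also at most the rank plus one.
\end{proposition}

\begin{proof}
Keep the notation of the proof of Proposition \ref{proposition:bound}. It suffices to show that $s\leq r+1$, for then the proof of Theorem \ref{theorem:main} applies with $N=r+1$. We may assume $s\geq3$.

Let $\fb=\bk f\eta+\fm^2\cV$. By Lemma \ref{lemma:identities}(1), $[\fb,\fb]\subset\fm^2\cV$ and $\pi(\fm^2\cV)$ is a nilpotent Lie algebra, so $\pi(\fb)$ is solvable. By Lie's theorem, $\pi([\fb,\fb])$ consists of strictly upper triangular matrices in a suitable basis of $W$. Put $\alpha=[f\eta,f^2\eta]$ and $\beta=[f\eta,f^3\eta]$. Items (1) and (2) of Lemma \ref{lemma:identities} give, by induction on $j\geq0$,
\[
(\ad\alpha)^j\beta\equiv2\,j!\,f^{j+3}\eta\pmod{\fm^{j+4}\cV}.
\]
Taking $j=s-3$ expresses $E_s\neq0$ as a linear combination of products of $s-2$ strictly upper triangular $r\times r$ matrices. Hence $s-2\leq r-1$.
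\end{proof}

\end{document}
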